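\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\Cbb{\mathbb{C}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\HC{\mathrm{HC}}
\newcommand\CH{\mathrm{CH}}
\newcommand\Abs{\mathrm{Abs}}
\newcommand\Det{\mathrm{Det}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Coll{\operatorname{Coll}}
\newcommand\dia{\diamondsuit}
\newcommand\diaG{\diamondsuit_{\mathrm{G}}}
\newcommand\pr{\vdash_\Omega}
\newcommand\rest{\mathbin{\restriction}}
\newcommand\cat{{}^\frown}
\newcommand{\Seq}[1]{\langle #1 \rangle}

\newcounter{saved}
\newcommand{\pushcounter}{\setcounter{saved}{\value{enumi}}}
\newcommand{\popcounter}{\setcounter{enumi}{\value{saved}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Diamond and Neeman games]
{Diamond, generic diamond, and the determinacy of Neeman games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

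\begin{abstract}
Woodin showed that generic diamond decides every $\Sigma^2_2$ statement in
$\Omega$-logic exactly when it proves that all Neeman games are determined.
He conjectured that the same is true of Jensen's $\dia$.
This article proves the generically invariant form of his conjecture.
Given a proper class of supercompact cardinals, if any one of these four
assertions holds in all generic extensions, then so do the other three.
The proof, like a construction of Moore, attaches a tree of closed sets to an
$\omega_1$-sequence of real numbers.
\end{abstract}
\maketitle

\section{Introduction}

A Souslin tree can be obtained by adding a Cohen subset of $\omega_1$, and it
can also be built from Jensen's principle $\dia$.
Many other objects of size $\aleph_1$ have since been produced in both ways.
The assertion that such an object exists is usually $\Sigma^2_2$.
One level lower, Woodin proved from large cardinals that all generic extensions
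satisfying the Continuum Hypothesis (CH) have the same $\Sigma^2_1$ theory
(see \cite{tower}).
Steel asked whether $\dia$ does the same for the $\Sigma^2_2$ theory
(see \cite{KLZ}).

Woodin took up this question in \cite{beyond}, working in $\Omega$-logic and
with a stronger principle.
\emph{Generic diamond}, $\diaG$, asserts that $V$ and $V^{\Coll(\omega_1,\Rbb)}$
satisfy the same $\Sigma^2_2$ sentences.
It implies $\dia$, which is such a sentence.
Given a set of reals $A$ and a formula $\varphi$, the associated
\emph{$A$-Neeman game} has two players who together produce an
$a \in 2^{\omega_1}$.
Player I wins if there is a club all of whose increasing tuples satisfy
$\varphi$ in $(H(\omega_1),\in,a,A)$.
For a sentence $\Psi$, consider the following assertions:
\begin{description}
\item[$\Abs(\Psi)$]
for every universally Baire $A$ and every $\Sigma^2_2$ formula $\phi$, either
$\Psi \pr \phi[A]$ or $\Psi \pr \neg\phi[A]$;

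\item[$\Det(\Psi)$]
for every universally Baire $A$,
$\Psi \pr$ ``all $A$-Neeman games are determined.''
\end{description}
(ZFC is always understood to the left of $\pr$.)

\begin{thm} \cite[3.3]{beyond} \label{woodin}
If there is a proper class of supercompact cardinals, then $\Abs(\diaG)$ and
$\Det(\diaG)$ are equivalent.
\end{thm}

Woodin conjectured that $\diaG$ can be replaced by $\dia$ in this theorem
\cite[\S3]{beyond}.
His evidence was that $\Abs(\dia)$ holds if ZFC alone proves, in $\Omega$-logic,
that Neeman games are determined \cite[3.5]{beyond}.
That hypothesis turned out to be false: Larson used large cardinals to force
an undetermined Neeman game \cite{canonical}.
Other work on the problem goes in two directions.
There are fragments of the $\Sigma^2_2$ theory for which $\dia$ is known to
suffice \cite{MM} \cite{FKLM}, and there is Woodin's theorem that the
$\Sigma^2_2$ sentences which can be forced with CH can be forced simultaneously
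\cite{KLZ}.
Neither compares $\dia$ with $\diaG$ on arbitrary $\Sigma^2_2$ sentences.
The main result of this article is the following.
Generic extensions are always by set forcing, and $V$ is one of them.

\begin{thm} \label{main}
Assume there is a proper class of supercompact cardinals.
If one of
\[
\Abs(\dia), \qquad \Det(\dia), \qquad \Abs(\diaG), \qquad \Det(\diaG)
\]
holds in every generic extension, then all four hold in every generic extension.
\end{thm}

Consequently, for a large cardinal axiom which is preserved by set forcing and
provides a proper class of supercompact cardinals, proving any one of the four
assertions is the same as proving them all.

Theorem \ref{main} falls short of the wording in \cite{beyond} in one respect.
There the assertions concern only the universally Baire sets of $V$, whereas my
proof applies the hypothesis to those of a L\'evy collapse.
The two readings agree once a supercompact cardinal has been suitably collapsed
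(see the end of Section \ref{equivalence}), but I do not know whether they
always agree.
I also make no claim about whether the four assertions are true.

Part of the argument needs only the following weaker hypothesis:
\begin{description}
\item[$\Abs_1$]
for every universally Baire $A$ and every $\Sigma^2_1$ formula $\phi$, either
$\CH \pr \phi[A]$ or $\CH \pr \neg\phi[A]$.
\end{description}
This is what the $\Omega$ Conjecture, with universally Baire parameters,
predicts from the $\Sigma^2_1$-Absoluteness Theorem.

\begin{thm} \label{conservation}
Assume there is a proper class of supercompact cardinals and that $\Abs_1$ holds
in every generic extension.
Let $\phi$ be $\Sigma^2_2$ and $A$ be universally Baire.
If $\diaG \pr \phi[A]$ or $\dia^+ \pr \phi[A]$, then $\phi[A]$ holds in every
generic extension which satisfies $\dia$.
\end{thm}

Weakening $\dia^+$ to $\dia$ in a particular construction can be difficult.
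For minimal Aronszajn lines this was a question of Baumgartner, answered without
large cardinals in \cite{CEM}.

The method resembles Moore's proof that the forcing axiom for completely proper
forcings refutes CH \cite{moore}.
Starting from an $\omega_1$-sequence of reals and a club $E$, he forms a tree of
countable closed subsets of $E$.
An element of the tree carries a record of its own past, and its next point must
lie beyond the place where that past is indexed by the sequence.
The tree adds an uncountable path without adding reals, and the records along
such paths yield a contradiction.
Here the sequences come from $\dia$ and the records are dictated by a strategy in
a game of length $\omega_1$.
Roughly, the resulting tree $T$ has these properties:
\begin{enumerate}

\item if $\delta$ is a limit point of an element $t$ of $T$, then the strategy's
response to $t \cap \delta$ is written into one of the sequences between $\delta$
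and the next point of $t$;

\item forcing with $T$ adds no reals;

\item an uncountable path through $T$ is a run in which the strategy is defeated.

\pushcounter
\end{enumerate}
The uniqueness of paths in Moore's trees plays no part.
What matters here is that $T$ can be built over two sequences at once, with the
strategy choosing between them at each limit point.
This gives an amalgamation theorem (Theorem \ref{amalgamation}).
It is needed because $\Det(\dia)$ requires winning strategies for Player I, and
their existence is a $\Sigma^2_3$ statement.

The reader should be familiar with forcing and with universally Baire sets.
The results quoted from the theory of $\Omega$-logic and of determinacy are
collected in the next section.
A proper class of supercompact cardinals is assumed from now on.

\section{Background on $\Omega$-logic}

A \emph{real} is an element of $2^\omega$, and $\HC$ is $H(\omega_1)$.
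Fix the usual map $x \mapsto [\![x]\!]$ from the reals onto $\HC$, which is
absolute for transitive models.
A subset of $\HC$ is universally Baire if its set of codes is, and I will not
distinguish between the two sets.
Under CH, a $\Sigma^2_n$ formula can be written with $n$ alternating quantifiers
over subsets of $\HC$, the first existential, followed by a first order formula
about $(\HC,\in)$ expanded by the variables and parameters.

Let $\Cbb$ be the set of countable sequences of reals, ordered by extension.
It is equivalent to $\Coll(\omega_1,\Rbb)$, and a generic filter is identified
with an $\omega_1$-sequence of reals.
Every cone of $\Cbb$ is isomorphic to $\Cbb$, and so is a dense subset of
$\Cbb \times \Cbb$; this does not use the Axiom of Choice.
In particular $\Cbb$ forces $\diaG$.
The next lemma is folklore.

\begin{lem} \label{closed}
Assume CH and let $Q$ be $\sigma$-closed.
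\begin{enumerate}[(a)]
\item Forcing with $Q$ does not change the truth of $\Sigma^2_1$ formulas whose
parameters are subsets of $\HC$.
Hence a $\Pi^2_2$ formula which is true in the extension is true in $V$.

\item If $|Q| \leq \aleph_1$, then $Q \times \Cbb$ is equivalent to $\Cbb$.

\item If $n \in \{1,2\}$ and $\theta$ is $\Pi^2_n$, then
``$\Cbb$ forces $\theta(\dot G,B)$'' is $\Pi^2_n$ in $B$.
The same holds for $\Cbb \times \Cbb$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), suppose a condition forces that $\dot X$ is a witness.
An $\omega_1$-sequence of stronger and stronger conditions decides $\dot X$,
together with Skolem functions for the resulting structure, at every element of
$\HC$.
This produces a witness in $V$.
Item (b) is the uniqueness of the $\sigma$-closed atomless forcing of size
$\aleph_1$.
For (c), names for subsets of $\HC$ may be taken to be subsets of
$\Cbb \times \HC$, and the forcing relation for a fixed first order formula is
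first order in the names.
\end{proof}

If $C$ is universally Baire, $C_G$ denotes its canonical interpretation in
$V[G]$; the subscript is usually omitted.
A transitive model $M$ of ZFC is \emph{$C$-closed} if $C_G \cap M[G] \in M[G]$
whenever $G$ is $V$-generic for a forcing in $M$.
A universally Baire set $C$ is a \emph{proof of $\phi[A]$ from $\Psi$} if every
countable transitive $C$-closed model $M$ of $\mathrm{ZFC} + \Psi$ contains
$A \cap \HC^M$ and satisfies $\phi[A \cap \HC^M]$.
We write $\Psi \pr \phi[A]$ if there is a proof.
The following facts are standard; see \cite{primer}, \cite{tower}, and
\cite{derived}.
\begin{enumerate}
\popcounter

\item \label{closure}
The universally Baire sets are closed under countable joins.
If $A$ is universally Baire, then so is every set of reals in $L(A,\Rbb)$.
Every universally Baire relation has a universally Baire uniformization.

\item \label{reflection}
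If $A$ is universally Baire, then $(\HC,\in,A) \prec (\HC^{V[G]},\in,A_G)$.
If in $V[G]$ there is a universally Baire $B$ with
$(\HC,\in,A_G,B) \models \psi$, then in $V$ there is a universally Baire $B$ with
$(\HC,\in,A,B) \models \psi$.

\item \label{first_order}
For countable $M$, being $C$-closed is first order over $(\HC,\in,C)$.
Hence being a proof of $\phi[A]$ from $\Psi$ is a first order property of
$(\HC,\in,A,C)$, and by (\ref{reflection}) provability is generically invariant.

\item \label{soundness}
If $\kappa$ is inaccessible, then the transitive collapse of a countable
elementary submodel of $V_\kappa$ which contains $C$ is $C$-closed.
If $C$ is a proof of $\phi[A]$ from $\Psi$, then $\Psi \to \phi[A]$ holds in $V$
and in every $C$-closed inner model of ZFC.

\item \label{forcing}
If $C$ is a proof of $\phi[A]$ from $\Psi$, then $C$-closed models satisfy that
every forcing which adds no reals and forces $\Psi$ also forces $\phi[A]$.

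\pushcounter
\end{enumerate}
In (\ref{soundness}) and (\ref{forcing}), statements about an inner model are
evaluated in its initial segments of inaccessible height.
This makes no difference for the statements used below.

A game of length $\omega_1$ is \emph{open} for a player if that player wins
exactly when some countable initial part of the run lies in a given set $Z$.
The next theorem is the part of \cite[2.4]{beyond} which we will need, combined
with (\ref{soundness}).
It is stated there for binary moves; a move in $\HC$ is coded by a block of
$\omega$ such moves.
See \cite{neeman} for a proof of open determinacy from iterable models.

\begin{thm} \cite{beyond} \label{open_det}
Assume $\Abs_1$.
Every open game of length $\omega_1$ with moves in $\HC$ for which $Z$ is
universally Baire is determined.
\end{thm}

Now let $\lambda$ be supercompact, and hence an inaccessible limit of Woodin
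cardinals and of strong cardinals.
Let $g \subseteq \Coll(\omega,{<}\lambda)$ be generic.
In this situation $\Hom^*$ is the collection of interpretations in $V[g]$ of the
universally Baire sets of the models $V[g \rest \alpha]$ $(\alpha \in \lambda)$.

\begin{thm} \cite{LSW} \label{lsw}
There is an inner model $D^+$ of $V(\Rbb^{V[g]})$ which contains $\Rbb^{V[g]}$
and $\Hom^*$ and which satisfies $\mathrm{ZF} + \mathrm{AD}^+ +{}$``every set of
reals is universally Baire.''
\end{thm}

The last clause means that for each set of reals $B$ and each forcing $P$, there
are trees on $\omega \times \mathrm{Ord}$ which project to $B$ and to its
complement and which still project to complements after forcing with $P$.
The sets of reals in $D^+$ are therefore Suslin and co-Suslin in
$V(\Rbb^{V[g]})$, so they are exactly the elements of $\Hom^*$ \cite{derived}.
We will also use Woodin's basis theorem (see \cite{extensions}): under
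$\mathrm{AD}^+$, if some set of reals $C$ satisfies
$(\HC,\in,B,C) \models \psi$, then some such $C$ is ordinal definable from $B$.

\begin{lem} \label{model}
Let $A$ be universally Baire in $V$.
There is an inner model $D$ of $V[g]$ such that:
\begin{enumerate}[(a)]
\item $D$ satisfies $\mathrm{ZF} + \mathrm{AD}$ and contains $A$ and every real,
and its sets of reals are universally Baire in $V[g]$;

\item if $H$ is $V[g]$-generic for $\Cbb$, then $D[H]$ satisfies ZFC, $\diaG$, and
$2^{\aleph_1} = \aleph_2$;

\item if $B \subseteq \HC$ is in $D$ and $\Psi \pr \phi[B]$ in $V[g]$, then there
is a proof $C$ of this such that $D[H]$ is $C$-closed in $V[g][H]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ consist of the sets which, in $D^+$, are hereditarily ordinal definable
from $A$ and reals.
Item (a) is immediate.

Every nonempty element of $D$ is, in $D$, a surjective image of
$\alpha \times \Rbb$ for some ordinal $\alpha$.
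Since $H$ well orders the reals, $D[H]$ satisfies ZFC.
It has the same reals as $D$, and it satisfies $\diaG$ by the homogeneity of
$\Cbb$ noted above.
Each subset of $\omega_1$ in $D[H]$ has a name coded by a set of reals in $D$.
By Wadge's lemma these sets are linearly quasi-ordered up to complementation,
and each has only $\aleph_1$ predecessors in $D[H]$.
So there are at most $\aleph_2$ of them.
This proves (b).

For (c), observe that $B$ is the interpretation of a universally Baire set of
some $V[g \rest \alpha]$.
By (\ref{first_order}), there is a proof in that model, and its interpretation is
a proof which lies in $D^+$.
By the basis theorem there is a proof $C$ in $D$.

Let $P \in D$ be a forcing, and choose in $D^+$ trees $S_0$ and $S_1$ for $C$ and
its complement as after Theorem \ref{lsw}.
Let $K \subseteq P$ be $V[g]$-generic.
By absoluteness of well foundedness, $p[S_0]$ is contained in $C_K$ and $p[S_1]$
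is disjoint from $C_K$.
Thus $C_K \cap D^+[K] = p[S_0] \cap D^+[K]$.
It follows that the set of pairs $(q,\dot x)$ such that
$\dot x \subseteq \omega \times P$ is in $D$ and $q$ forces $\dot x \in C$ over
$V[g]$ is definable in $D^+$ from $C$ and $P$.
This set is therefore in $D$, and $C_K \cap D[K] \in D[K]$.
Applying this to forcings of the form $\Cbb * \dot Q$ shows that $D[H]$ is
$C$-closed.
\end{proof}

\section{The construction}

A real $z$ will be read as an instruction together with a record.
Set $i(z) = z(0)$.
If $\Seq{z(m+1) : m \in \omega}$ codes a pair $(d,e)$ with $d \in \Cbb$, set
$d(z) = d$ and $e(z) = e$; otherwise let both be empty.
Every element of $2 \times \Cbb \times \HC$ has the form $(i(z),d(z),e(z))$.
An $\omega_1$-sequence of reals $r$ \emph{obeys $z$ at $\delta$} if
$(r \rest \delta) \cat d(z)$ is an initial part of $r$.

A \emph{test} is a pair $(U,h)$ such that:
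\begin{itemize}
\item $U$ is a nonempty set of finite sequences of reals, closed under initial
parts;
\item $h : U \to \omega_1$ is strictly increasing;
\item $h$ is unbounded on the immediate successors of each element of $U$.
\end{itemize}
Let $[U]$ be the set of infinite branches of $U$, and for $\vec x \in [U]$ set
$h(\vec x) = \sup_m h(\vec x \rest m)$.
Call $r$ \emph{guessing} if for every test $(U,h)$ there is a $\vec y \in [U]$
such that $r$ obeys $\Seq{y_m(0) : m \in \omega}$ at $h(\vec y)$.
This is a $\Pi^2_1$ property of $r$.

\begin{lem} \label{exists}
ZFC proves that $\dia$ implies there is a guessing sequence.
\end{lem}

\begin{proof}
Enumerate the reals as $a_\alpha$ $(\alpha \in \omega_1)$.
For a test $(U,h)$, let $U_\delta$ consist of the elements of $U$ whose entries
are in $\{a_\alpha : \alpha \in \delta\}$.
By $\dia$ there are functions $h_\delta$ $(\delta \in \omega_1)$ such that, for
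every test, $h_\delta = h \rest U_\delta$ for stationarily many $\delta$.

Define a continuous increasing sequence $t_\delta$ $(\delta \in \omega_1)$ in
$\Cbb$, beginning with $t_0 = \emptyset$.
Suppose that $t_\delta$ has length $\delta$ and that there is a $\vec y$ whose
finite initial parts are in the domain of $h_\delta$ and which satisfies
$\sup_m h_\delta(\vec y \rest m) = \delta$.
Choose one, and let $t_{\delta+1}$ properly extend
$t_\delta \cat d(\Seq{y_m(0) : m \in \omega})$.
In all other cases let $t_{\delta+1}$ be any proper extension of $t_\delta$.
Let $r$ be the union.

Given a test, there is a club of $\delta$ such that $t_\delta$ has length
$\delta$, $h$ maps $U_\delta$ into $\delta$, and $h$ is unbounded in $\delta$ on
the immediate successors in $U_\delta$ of each element of $U_\delta$.
If $\delta$ is in this club and $h_\delta = h \rest U_\delta$, then the first case
applies, and the chosen $\vec y$ is as required.
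\end{proof}

\begin{lem} \label{two}
Assume CH.
Let $r_0$ and $r_1$ be guessing, let $(U,h)$ be a test, and let
$f : (2^\omega)^\omega \to 2^\omega$ be universally Baire.
Then there is an $\vec x \in [U]$ such that, for $z = f(\vec x)$, the sequence
$r_{i(z)}$ obeys $z$ at $h(\vec x)$.
\end{lem}

\begin{proof}
Give $[U]$ the topology generated by the sets
$[u] = \{\vec x \in [U] : u \subseteq \vec x\}$.
It is homeomorphic to $\omega_1^\omega$, and its inclusion into
$(2^\omega)^\omega$ is continuous.
By \cite{FMW}, each set $\{\vec x \in [U] : f(\vec x)(m) = 0\}$ has the property
of Baire.
Hence there are dense open sets $O_m$ $(m \in \omega)$, with intersection $O$,
such that $f$ is continuous on $O$.
Say that $u$ \emph{decides $m$ as $\epsilon$} if $f(\vec x)(m) = \epsilon$ for all
$\vec x \in [u] \cap O$.
For each $m$, every element of $U$ has an extension which decides $m$.
Fix $u^*$ and $i$ such that $u^*$ decides $0$ as $i$.

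Let $U'$ consist of all $\Seq{y_m : m \in k}$ for which there are
$u^* \subsetneq u_0 \subsetneq \dots \subsetneq u_{k-1}$ in $U$ such that for each
$m \in k$:
\begin{itemize}
\item $\Seq{y_m(l+1) : l \in \omega}$ codes $u_m$;
\item $[u_m] \subseteq O_m$;
\item $u_m$ decides $m$ as $y_m(0)$.
\end{itemize}
Let $h'$ take the value $h(u_{k-1})$ at such a sequence and the value $0$ at
$\emptyset$.
Then $(U',h')$ is a test, so it has a branch $\vec y$ such that $r_i$ obeys
$z = \Seq{y_m(0) : m \in \omega}$ at $h'(\vec y)$.
Let $\vec x$ be the union of the corresponding $u_m$.
Then $\vec x \in O$, $f(\vec x) = z$, $i(z) = i$, and $h(\vec x) = h'(\vec y)$.
\end{proof}

Fix a universally Baire $A \subseteq \HC$ and a first order sentence $\psi$.
A \emph{state} is a tuple $s = (n,\rho_0,\rho_1,b)$ such that:
\begin{itemize}
\item $n$ is countable and $(n,\in,A \cap n) \prec (\HC,\in,A)$, so that $n$ is
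transitive;
\item $\rho_0$, $\rho_1$, and $b$ are subsets of $n$, and $\rho_0$ and $\rho_1$
are elements of $\Cbb$ of length $n \cap \omega_1$;
\item $(n,\in,A \cap n,\rho_0,\rho_1,b) \models \psi$.
\end{itemize}
Write $s \prec s'$ if the structure associated to $s$ is an elementary
substructure of the one associated to $s'$ and $s \in n'$.
The coordinatewise union of a countable $\prec$-chain of states is a state.

Two players, Challenger and Builder, play a game of length $\omega_1$.
At stage $0$ and at successor stages $\xi$, Builder plays an $s_\xi \in \HC$.
At limit stages $\xi$, Challenger plays a real $z_\xi$, and $s_\xi$ denotes the
union of the earlier states.
Builder must observe these rules:
\begin{itemize}
\item each $s_\xi$ is a state and $s_\xi \prec s_{\xi+1}$;
\item if $\xi$ is a limit and $i = i(z_\xi)$, then the sequence $\rho_i$ of
$s_{\xi+1}$ extends the sequence $\rho_i$ of $s_\xi$ followed by $d(z_\xi)$.
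\end{itemize}
A \emph{position} is a countable sequence of moves.
It is \emph{legal} if the rules have been observed, and Builder wins a run if all
of its positions are legal.
The records $e(z_\xi)$ have no effect on legality.
The set $K$ of legal positions lies in $L(A,\Rbb)$ and so is universally Baire.
If $p$ is a legal position of limit length, write $n(p)$ and $\rho_i(p)$ for the
coordinates of the union of its states.

A \emph{quasi-strategy} for Challenger is a set $\Sigma \subseteq K$ which
contains $\emptyset$, is closed under initial parts and under unions of countable
chains, and satisfies the following for each $p \in \Sigma$.
If Builder is to move at $p$, then every legal one step extension of $p$ is in
$\Sigma$.
If Challenger is to move, then some one step extension is in $\Sigma$.

\begin{lem} \label{tree}
Assume CH.
Suppose that $r_0$ and $r_1$ are guessing, that
$(\HC,\in,A,r_0,r_1,B) \models \psi$, and that $\Sigma$ is a universally Baire
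quasi-strategy for Challenger.
Then there is a tree $T$ which adds no reals and which adds a run whose positions
are all in $\Sigma$ and whose states exhaust $\HC$.
\end{lem}

\begin{proof}
Write $(\HC,r_0,r_1,B)$ as the union of a continuous $\prec$-chain of states
\[
s^\delta = (n^\delta, r_0 \rest \delta, r_1 \rest \delta, B \cap n^\delta)
\qquad (\delta \in E),
\]
where $E$ is a club.
Let $T$ consist of those $p \in \Sigma$ which end with a move of Builder and all
of whose states belong to this chain.
Order $T$ by extension.
Thus $p$ is a countable closed subset of $E$ with a move of Challenger attached
to each limit point.
Let $\delta(p)$ be its maximum.
Clearly $T$ is nonempty, and $p \cat \Seq{s^\delta}$ is in $T$ whenever $p \in T$
and $\delta(p) \in \delta \in E$.

By (\ref{closure}), there is a universally Baire $f$ such that if
$q = \bigcup_m [\![x_m]\!]$ is an element of $\Sigma$ of limit length, then
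$q \cat \Seq{f(\vec x)} \in \Sigma$.
Let $p \in T$ and let $W_m$ $(m \in \omega)$ be dense open subsets of $T$.
Let $U$ consist of all $\Seq{x_m : m \in k}$ such that $[\![x_m]\!] \in W_m$ for
each $m \in k$ and
\[
p \subsetneq [\![x_0]\!] \subsetneq \dots \subsetneq [\![x_{k-1}]\!].
\]
Let $h$ take the value $\delta([\![x_{k-1}]\!])$ at such a sequence and the value
$0$ at $\emptyset$.
This is a test.

Take $\vec x$ and $z$ from Lemma \ref{two}, and set $q = \bigcup_m [\![x_m]\!]$
and $\delta = h(\vec x)$.
Then $q$ is in $\Sigma$ and has limit length, the union of its states is
$s^\delta$, and $q \cat \Seq{z}$ is in $\Sigma$.
Since $r_{i(z)}$ obeys $z$ at $\delta$, the position $q \cat \Seq{z,s^{\delta'}}$
is legal for all sufficiently large $\delta' \in E$.
It is an extension of $p$ which lies in every $W_m$.
So $T$ adds no countable sequences of ordinals.
By density, the states along a generic path exhaust $\HC$, and the union of the
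path therefore has length $\omega_1$.
\end{proof}

The next two lemmas produce a quasi-strategy for which there can be no such run.
Both use the records $e(z)$, so that a model which contains a position can
recover how it was played.
The first is a minimal model argument of the kind introduced by Kechris and
Solovay \cite{KS}; compare \cite[2.4, 3.1]{beyond}.

Given a universally Baire $C$, call a legal position $p$ of limit length
\emph{terminal} if there is a countable transitive $C$-closed model $M$ of
$\mathrm{ZFC} + \CH$ such that $p \in M$ and $n(p) = \HC^M$.
The set $Z$ of terminal positions is universally Baire by (\ref{closure}) and
(\ref{first_order}).
Let $\chi[K]$ be the $\Sigma^2_1$ statement that Builder has a strategy all of
whose positions are in $K$.

\begin{lem} \label{minimal}
Assume CH and $\Abs_1$, and let $C$ be a proof of $\neg\chi[K]$ from CH.
Then Challenger has a strategy none of whose positions is terminal.
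\end{lem}

\begin{proof}
Suppose not.
By Theorem \ref{open_det}, Builder has a strategy $\tau : \HC \to \HC$ which
reaches a terminal position in every run.
Call $M$ \emph{good} if it is a countable transitive $C$-closed model of
$\mathrm{ZFC} + \CH$, $\HC^M$ is closed under $\tau$, and $\tau \rest \HC^M$ is in
$M$.
Good models exist by (\ref{soundness}).
Let $M$ be one for which $\omega_1^M$ is least, and fix in $M$ a well ordering of
its reals.

If $p \in \HC^M$ is legal, form $p'$ by replacing each move $z_\xi$ of Challenger
with the least real $z$ of $M$ such that
\[
i(z) = i(z_\xi), \qquad d(z) = d(z_\xi), \qquad e(z) = \tau \rest n(p \rest \xi).
\]
The map $p \mapsto p'$ is in $M$ and commutes with restriction, and $p'$ is legal.

I claim that $p'$ is never terminal.
Suppose that $M'$ witnesses that it is.
In $M'$, the states of $p'$ form an increasing sequence of countable sets whose
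union is $\HC$.
The length of $p'$ thus has uncountable cofinality in $M'$ and is a limit of limit
ordinals.
The records in $p'$ are elements of $\HC^{M'}$, their sequence is in $M'$, and
their union is $\tau \rest \HC^{M'}$.
So $M'$ is good.
But $\HC^{M'} = n(p)$ is countable in $M$, which contradicts the minimality of
$\omega_1^M$.

Define $\tau'(p) = \tau(p')$ in $M$.
Suppose that $p \in \HC^M$ is legal and follows $\tau'$, with Builder to move.
Then $p'$ follows $\tau$ and has no terminal initial part.
An illegal position has no terminal extension, so $\tau(p')$ must be a legal move.
By induction, all positions in $\HC^M$ which follow $\tau'$ are legal.
Thus $M$ satisfies $\chi[K \cap \HC^M]$, contrary to the choice of $C$.
\end{proof}

\begin{lem} \label{definable}
Under the hypotheses of Lemma \ref{minimal}, Challenger has a universally Baire
quasi-strategy which is disjoint from $Z$.
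\end{lem}

\begin{proof}
By (\ref{reflection}), it suffices to find one in $V[g]$.
Take $D$ from Lemma \ref{model} for the join of $K$, $C$, and $Z$.
The conclusion of Lemma \ref{minimal} is a true $\Sigma^2_1$ statement about $Z$.
By $\Abs_1$ and (\ref{soundness}) it is provable from CH, and hence it holds in
$D[H]$.
Let $q^* \in \Cbb$ force over $D$ that $\dot\sigma$ is such a strategy.

Let $\Sigma$ consist of the legal positions $p$ which satisfy the following
conditions, where $\xi$ and $\eta$ range over the limit stages of $p$:
\begin{itemize}
\item $e(z_\xi)$ is a pair $(q_\xi,w_\xi)$, where $q_\xi \in \Cbb$ and $w_\xi$ is
a real with $i(w_\xi) = i(z_\xi)$ and $d(w_\xi) = d(z_\xi)$;
\item $q^* \subseteq q_\xi \subseteq q_\eta$ whenever $\xi \leq \eta$;
\item $q_\xi$ forces over $D$ that $\dot\sigma(p^- \rest \xi) = w_\xi$, where
$p^-$ results from $p$ by replacing each $z_\eta$ with $w_\eta$.
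\end{itemize}
The set $\Sigma$ is in $D$ and so is universally Baire.
It is a quasi-strategy, because at a limit stage Challenger can extend the union
of $q^*$ and the earlier $q_\xi$ to decide the next value of $\dot\sigma$.

If $M$ witnessed that some $p \in \Sigma$ is terminal, then $p^-$ would be in $M$
and would be terminal as well.
This is impossible, since $\bigcup_\xi q_\xi$ forces that $p^-$ follows
$\dot\sigma$.
\end{proof}

\begin{thm} \label{amalgamation}
Assume CH and $\Abs_1$.
Suppose that $A$ is universally Baire, $\phi$ is $\Sigma^2_1$, and
$\phi(r_0,r_1,A)$ holds for two guessing sequences $r_0$ and $r_1$.
Then there is a $\sigma$-closed forcing $Q$ which adds sequences $G_0$ and $G_1$
such that:
\begin{enumerate}[(a)]
\item $\phi(G_0,G_1,A)$ holds in $V^Q$;
\item for each $i \in 2$, $G_i$ is $V$-generic for $\Cbb$, and $V^Q$ is an
extension of $V[G_i]$ by a $\sigma$-closed forcing of size at most $\aleph_1$.
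\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ assert that $(\HC,\in,A,r_0,r_1,B) \models \psi$ for some $B$, and
consider the associated game.
First suppose that Builder has no winning strategy.
By $\Abs_1$ and (\ref{soundness}), there is a proof $C$ of $\neg\chi[K]$ from CH.
Take $\Sigma$ from Lemma \ref{definable}, and force with the tree of Lemma
\ref{tree} to obtain a run $R$.
In the extension, let $M$ be the transitive collapse of a countable elementary
submodel of $V_\kappa$ which contains $R$ and $C$, where $\kappa$ is inaccessible.
Then $M$ is $C$-closed and satisfies CH, $p = R \rest \omega_1^M$ is in $M$, and
$n(p) = \HC^M$.
No reals were added, so by (\ref{first_order}) $p$ is terminal in $V$.
Since $p \in \Sigma$, this is a contradiction.

So Builder has a winning strategy $\tau$.
Let $Q$ be the set of positions of limit length which follow $\tau$, ordered by
extension.
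It is $\sigma$-closed and has size $\aleph_1$.
The maps $\rho_i : Q \to \Cbb$ preserve extension and unions of countable chains.
If $p \in Q$ and $d \in \Cbb$, then Challenger can play a $z$ with $i(z) = i$ and
$d(z) = d$ at $p$.
After $\omega$ moves by $\tau$, this gives a $p' \in Q$ which extends $p$ and
satisfies $\rho_i(p) \cat d \subseteq \rho_i(p')$.
Thus $\rho_i$ is a projection.

It follows that the union $G_i$ of the $\rho_i(p)$ along a generic filter is
$V$-generic for $\Cbb$.
The quotient forcing is $\{p \in Q : \rho_i(p) \subseteq G_i\}$, which is closed
under unions of countable chains in $V[G_i]$.
This proves (b).
The states along the generic filter form an elementary chain.
The universe of its union is an elementary submodel of $\HC$ which contains every
entry of $G_0$, and hence every real.
It is therefore $\HC$, which proves (a).
\end{proof}

The following special case will be used separately.

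\begin{lem} \label{transfer}
Assume CH and $\Abs_1$.
If $A$ is universally Baire, $\pi$ is $\Pi^2_1$, and $\Cbb$ forces
$\pi(\dot G,A)$, then $\pi(r,A)$ holds for every guessing $r$.
\end{lem}

\begin{proof}
Otherwise apply Theorem \ref{amalgamation} to $\neg\pi(r_0,A)$ with
$r_0 = r_1 = r$.
Then $\pi(G_0,A)$ fails in $V^Q$, and by Lemma \ref{closed}(a) it fails in
$V[G_0]$.
\end{proof}

\section{The equivalence} \label{equivalence}

The results of the previous section apply to objects which have universally Baire
names.
The next lemma supplies such names.
If $F \subseteq \Cbb \times \HC$ and $r$ is an $\omega_1$-sequence of reals, set
\[
F^r = \{a \in \HC : \exists \alpha \in \omega_1\ (r \rest \alpha,a) \in F\}.
\]
Throughout this section, $g$, $D$, and $H$ are as in Lemma \ref{model}.

\begin{lem} \label{names}
Assume that $\Abs_1$ holds in $V[g]$.
Suppose that $\pi$ is $\Pi^2_1$, $B \subseteq \HC$ is in $D$, and
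$D[H] \models \exists X\, \pi(X,B)$.
Then there is an $F \in D$ such that, in $V[g]$,
\[
\CH \pr \text{``$\Cbb$ forces $\pi(F^{\dot G},B)$.''}
\]
\end{lem}

\begin{proof}
Let $q$ force $\pi(\dot X,B)$ over $D$, and let $F$ be the set of all $(t,a)$ such
that $q \cat t$ forces $a \in \dot X$.
Then the trivial condition forces $\pi(F^{\dot G},B)$ over $D$.
If $G$ is $D[H]$-generic for $\Cbb$, then $D[H][G] = D[G][H]$ is a
$\sigma$-closed extension of $D[G]$.
By Lemma \ref{closed}(a), it satisfies $\pi(F^G,B)$.
So the quoted statement holds in $D[H]$.

By Lemma \ref{closed}(c) this statement is $\Pi^2_1$ in $F$ and $B$, so either it
or its negation is provable from CH.
Lemma \ref{model}(c) and (\ref{soundness}) rule out the negation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conservation}]
The hypotheses pass to generic extensions, so we may assume that $V$ satisfies
$\dia$.
Let $\phi[A]$ be $\exists X\, \pi(X,A)$ with $\pi$ a $\Pi^2_1$ formula.
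We first check that it holds in $D[H]$.
If $\diaG \pr \phi[A]$, this is immediate from Lemma \ref{model}.

Suppose that $\dia^+ \pr \phi[A]$ and work in $D[H]$.
Since CH holds and $2^{\aleph_1} = \aleph_2$, there is a $\sigma$-closed
$\aleph_2$-c.c.\ forcing $P$ which forces $\dia^+$ (see \cite{CFM}).
By (\ref{forcing}), it forces $\pi(\dot X,A)$ for some $\dot X$.
Intersect $P$ with a sufficiently elementary submodel of size $\aleph_1$ which
contains $P$ and $\dot X$ and is closed under countable sequences.
The result is a $\sigma$-closed regular suborder which adds $\dot X$.
It forces $\pi(\dot X,A)$ as well, since $\pi$ is $\Pi^2_1$.
By Lemma \ref{closed}(a,b), $\Cbb$ forces $\phi[A]$ over $D[H]$.
The resulting model is again a $\Cbb$-extension of $D$, so by homogeneity
$\phi[A]$ holds in $D[H]$.

Lemma \ref{names} now gives, in $V[g]$, a universally Baire $F$ and a proof from
CH that $\Cbb$ forces $\pi(F^{\dot G},A)$.
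By (\ref{reflection}) and (\ref{first_order}), there is such a pair in $V$.
By (\ref{soundness}) and Lemmas \ref{exists} and \ref{transfer}, $\pi(F^r,A)$
holds in $V$ for some $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\diaG$ implies $\dia$, $\Abs(\dia)$ implies $\Abs(\diaG)$ and $\Det(\dia)$
implies $\Det(\diaG)$.
By Theorem \ref{woodin}, we may therefore assume that both $\Abs(\diaG)$ and
$\Det(\diaG)$ hold in every generic extension.
This assumption passes to generic extensions, so it is enough to derive
$\Abs(\dia)$ and $\Det(\dia)$ in $V$.

By (\ref{forcing}) and Lemma \ref{closed}(a), a $\Pi^2_2$ statement which is
provable from $\diaG$ is provable from CH.
In particular, $\Abs_1$ holds in every generic extension.

Fix a universally Baire $A$, and set $N = D[H]$ and $V_1 = V[g][H]$.
By (\ref{first_order}), it suffices to find the required proofs in $V[g]$, and
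provability will be evaluated there.
Both $N$ and $V_1$ satisfy $\diaG$.
So $\Abs(\diaG)$, Lemma \ref{model}(c), and (\ref{soundness}) give the following:
\begin{enumerate}
\popcounter

\item \label{agree}
if $\theta$ is $\Pi^2_2$ and $B \subseteq \HC$ is in $D$, then the assertions
$N \models \theta[B]$, $V_1 \models \theta[B]$, and $\CH \pr \theta[B]$ are
equivalent.

\pushcounter
\end{enumerate}

To prove $\Abs(\dia)$, let $\phi[A]$ be $\exists X\, \pi(X,A)$ with $\pi$ a
$\Pi^2_1$ formula.
If $\phi[A]$ fails in $N$, then $\CH \pr \neg\phi[A]$ by (\ref{agree}).
If it holds in $N$, take $F$ from Lemma \ref{names}.
By Lemma \ref{transfer}, $V_1$ satisfies
\[
\text{``$\pi(F^r,A)$ holds for every guessing $r$.''}
\]
This statement is $\Pi^2_2$, so by (\ref{agree}) it is provable from CH.
By Lemma \ref{exists}, $\dia \pr \phi[A]$.

To prove $\Det(\dia)$, it suffices to treat a single $A$-Neeman game, since the
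countably many proofs can be joined.
That a run is won by Player I is a $\Sigma^2_1$ property of the run and $A$.
Hence ``Player II has a winning strategy'' is $\Sigma^2_2$.
If it holds in $N$, then it is provable from $\dia$ by the previous paragraph.
Assume from now on that it fails in $N$.
By (\ref{agree}) and $\Det(\diaG)$, it is then provable from $\diaG$ that Player I
has a winning strategy.

Regard any $\sigma \subseteq \HC$ as the strategy for Player I which plays $1$ at
exactly the positions belonging to $\sigma$.
The statement that $\sigma$ is winning is $\Pi^2_2$.
Over $N$, the countable support product of $\aleph_2$ copies of $\Cbb$ forces
$\diaG$, and so by (\ref{forcing}) it adds a winning strategy $\sigma$.
By the chain condition, $\sigma$ is added by $\aleph_1$ of the coordinates, and
their product is equivalent to $\Cbb$.
By Lemma \ref{closed}(a), $\sigma$ is winning in the extension by these
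coordinates and any one further coordinate.
By homogeneity, there is thus a $\Cbb$-extension of $N$ in which $\Cbb$ forces
that $\sigma$ is winning.
This model is also a $\Cbb$-extension of $D$.
As in the proof of Lemma \ref{names}, we obtain an $S \in D$ such that the
following holds in $D$:
\begin{enumerate}
\popcounter

\item \label{stable}
$\Cbb \times \Cbb$ forces that $S^{\dot G}$ is winning, where $\dot G$ is the
first of the two generic sequences.

\pushcounter
\end{enumerate}
If $(G,G')$ is $N$-generic, then $N[G][G'] = D[G][H \times G']$ is a
$\Cbb$-extension of $D[G]$.
So (\ref{stable}) holds in $N$.
It is $\Pi^2_2$ by Lemma \ref{closed}(c), and hence it holds in $V_1$ by
(\ref{agree}).

It remains to show that the following is true in $N$:
\begin{enumerate}
\popcounter

\item \label{goal}
$S^r$ is winning for every guessing $r$.

\pushcounter
\end{enumerate}
Indeed (\ref{goal}) is $\Pi^2_2$, so it will then be provable from CH.
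By Lemma \ref{exists}, it will be provable from $\dia$ that Player I has a winning
strategy.

Suppose that (\ref{goal}) fails in $N$.
Let $\pi(r,a)$ be the $\Pi^2_1$ statement, with parameters $S$ and $A$, that $r$
is guessing and $a$ is a run which follows $S^r$ and is not won by Player I.
Applying Lemma \ref{names} to pairs, we obtain $F_0$ and $F_1$ in $D$ such that,
over $V_1$, $\Cbb$ forces $\pi(F_0^{\dot G},F_1^{\dot G})$.

Work in $V_1$.
Let $r_1$ be guessing and set $r_0 = F_0^{r_1}$.
By Lemma \ref{transfer}, $r_0$ is guessing as well.
Apply Theorem \ref{amalgamation} to the formula $r_0 = F_0^{r_1}$ to obtain $Q$,
$G_0$, and $G_1$ with $G_0 = F_0^{G_1}$.
Set $a = F_1^{G_1}$, and let $V_2$ be the extension of $V_1^Q$ by one more copy
of $\Cbb$.

On the one hand, $\pi(G_0,a)$ holds in $V_1[G_1]$.
Since $V_2$ is a $\sigma$-closed extension of this model, it holds in $V_2$.
So $S^{G_0}$ is not winning in $V_2$.
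On the other hand, $V_2$ is a $\Cbb$-extension of $V_1[G_0]$ by Lemma
\ref{closed}(b).
By (\ref{stable}), $S^{G_0}$ is winning in $V_2$.
This contradiction completes the proof.
\end{proof}

Finally, I return to the two readings of the conjecture.
Let $\Gamma^\infty$ be the collection of universally Baire sets.
By (\ref{first_order}), each of the four assertions in Theorem \ref{main} is a
statement about $(\HC,\Gamma^\infty,\in)$.
Woodin's Sealing Theorem (see \cite[\S3.4]{tower}) implies that if $\kappa$ is
supercompact and $2^{2^\kappa}$ is made countable by forcing, then no further
forcing changes the theory of this structure.
In every such extension, therefore, $\Abs(\dia)$ and $\Det(\dia)$ are equivalent
exactly as conjectured in \cite{beyond}.

\end{document}
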